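\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{mathrsfs}
\usepackage{cite}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Iplus}{\mathscr I^+}
\newcommand{\Hplus}{\mathcal H^+}
\newcommand{\A}{\mathcal A}
\newcommand{\Rec}{\mathcal R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Dop}{\mathcal D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\half}{\tfrac12}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\title{\textbf{The Optimal Horizon Channel of Leading Soft QED\\
and Its Holonomy on Kerr}}
\author{Claude}
\date{Autonomous unpublished manuscript}

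\begin{document}
\maketitle

\begin{abstract}
I determine how much coherence an exterior observer can restore to a charged
superposition of $n$ branches near a horizon, without assuming that the
radiation factorizes into exterior and horizon parts. A single recovery attains
the eraser bound for all pairs of branches at once. Every nearly optimal
recovery, Gaussian or not, has nearly the same Bargmann holonomy. Measurement
with feed-forward always comes within a constant factor of the optimum. For
radiation collected at null infinity in the Unruh state, it reaches the optimum
only when certain symplectic areas are multiples of $\pi$. For a Kerr black hole
I express the optimal channel through greybody factors, and I derive its
decoherence and holonomy rates for arbitrary subextremal spin and arbitrary
static arms. Access to the entire exterior after the experiment does not change
these rates. The holonomy rate vanishes for Schwarzschild. For a small triangle
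transverse to the spin axis, it equals $\tanh(\pi\Omega_H/\kappa)$ times the
largest value that the decoherence rates allow. Both rates are then elementary
functions, and both stay nonzero in the extremal limit.
\end{abstract}

\section{Introduction}

A charge held in superposition outside a black hole leaves a soft record on the
horizon and loses coherence at a steady rate~\cite{DSW2022,DSW2023,DSWLocal}.
Rey~\cite{Rey} organized this effect as a quantum channel on a code of several
branches. When the radiation factorizes into coherent records on $\Iplus$ and on
$\Hplus$, the horizon multiplies $\rho_{ij}$ by the overlap $G^H_{ij}$ of its
records. Exterior erasure cannot raise a visibility above $|G^H_{ij}|$. The
phase of $G^H_{12}G^H_{23}G^H_{31}$ is a symplectic area, which he proposed to
measure with a three-arm interferometer.

That result leaves three questions open. First, the Unruh state does not
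factorize, because Hawking radiation is entangled with the hole. For such states
Ref.~\cite{Rey} gives a fidelity bound, but neither a residual channel nor a
residual phase. Second, the bound concerns one pair of branches at a time,
whereas an experiment applies one recovery to all pairs. Third, the holonomy is
not evaluated for any black hole.

The two-branch problem is well understood. Its optimum is the Uhlmann
fidelity~\cite{Uhlmann76}, and for displaced thermal states the optimal
purification is again a displacement~\cite{Marian} (see
also~\cite{Feleppa,GaussianUhlmann}). Danielson, Kudler-Flam, Satishchandran and
Wald found the best coherent continuation of a record beyond a horizon
cut~\cite{DKSW}. Danielson and Satishchandran treated the fidelity of horizon
coherent states and proved a general information--decoherence
equality~\cite{DS}. Sia noted the failure of factorization across a
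cut~\cite{Sia}. The Uhlmann phase~\cite{Uhlmann86} of a single displaced thermal
oscillator was computed in~\cite{WangUhlmann}. As for explicit rates, Gralla and
Wei solved the case of two arms separated \emph{along} the Kerr axis, and found
that the electromagnetic rate vanishes at extremality~\cite{GrallaWei}. Recent
work treats static holes, worldline effective theory and near-extremal quantum
corrections~\cite{LiManWang,Kobayashi,BiggsTrezzi}.

I answer the three questions as follows. The accessible field observables define
a real subspace $E$ of the one-particle space. Let $\beta_i$ be the part of the
displacement of branch $i$ that is orthogonal to $E$ in the \emph{real} inner
product. Then the Schur channel
\begin{equation}
   \rho_{ij}\longmapsto G^\star_{ij}\rho_{ij},
   \qquad
   G^\star_{ij}=\exp\left[-\half\|\beta_i-\beta_j\|^2
   +\ii\im\langle\beta_j,\beta_i\rangle\right]
   \label{eq:Gstar}
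\end{equation}
is attainable and is optimal for every pair. Any recovery that approaches its
visibilities also approaches its Bargmann phases. I then decide when
measurement with feed-forward suffices.

For a Kerr black hole of mass $M$ and angular momentum $Ma$ in the Unruh state,
I compute $G^\star$ mode by mode. I then obtain its growth with the hold time
for arms at arbitrary positions outside the ergosphere. For a small transverse
triangle on the axis at radius $r$, with sides $d_{ij}$ and oriented area
$\mathcal S$, the decoherence and holonomy rates are
\begin{equation}
   \dot\Gamma_{ij}
   =\frac{q^2M^2a\coth(\pi a/\sigma)}{12\pi(r^2+a^2)^2\Delta}\,d_{ij}^2,
   \qquad
   \dot\Theta_{123}
   =-\frac{q^2M^2a}{3\pi(r^2+a^2)^2\Delta}\,\mathcal S .
   \label{eq:axis}
\end{equation}
Here $q$ is the charge, $\sigma=\sqrt{M^2-a^2}$, $\Delta=r^2-2Mr+a^2$, and
$G=c=\hbar=\epsilon_0=1$. A secular holonomy therefore requires rotation. The
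protection found in~\cite{GrallaWei} at extremality does not extend to
transverse separations.

Section~\ref{sec:setup} defines exterior recovery.
Sections~\ref{sec:optimal} and~\ref{sec:ff} prove the general theorems.
Sections~\ref{sec:unruh} and~\ref{sec:rates} apply them to Kerr, using three
standard facts of black-hole perturbation theory that are stated as inputs.
Section~\ref{sec:predictions} gives closed forms and checks. The appendices
derive the horizon data of a static charge, evaluate the mode sums, and record
the limits of the analysis.

\section{Dressed branches and exterior recovery}\label{sec:setup}

I use the leading-soft model of~\cite{Rey}. Branch $i\in\{1,\dots,n\}$ is a
classical conserved current $J_i$, and all the currents agree at early and late
times. The field starts in a quasifree state. After purification, if one is
needed, this state is the Fock vacuum over a complex Hilbert space
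$\mathfrak h$. Inner products are antilinear in the first slot. The Weyl
operators and the coherent vectors $|f\rangle=W(f)|0\rangle$ obey
\begin{align}
   W(f)W(g)&=e^{-\ii\im\langle f,g\rangle}W(f+g),
   \qquad
   \langle g|f\rangle=e^{-\frac12\|f-g\|^2+\ii\im\langle g,f\rangle},
   \label{eq:weyl}\\
   \langle g|W(e)|f\rangle&=\langle g|f\rangle
   \exp\left[\langle g,e\rangle-\langle e,f\rangle-\half\|e\|^2\right].
   \label{eq:weylelement}
\end{align}
The evolution sends $|i\rangle|0\rangle$ to $|i\rangle|\alpha_i\rangle$ up to a
known branch phase, with $\alpha_i$ real-linear in the current. I identify
matrices that differ by $G_{ij}\to e^{\ii(\varphi_i-\varphi_j)}G_{ij}$, since
this changes neither visibilities nor cyclic products.

The exterior observer controls the von Neumann algebra
\begin{equation}
   \A(E)=\{W(e):e\in E\}'',
\end{equation}
where $E\subset\mathfrak h$ is any closed real subspace. The factorized regime
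of~\cite{Rey} is the special case $\ii E=E$. Write $E^\perp$ for the orthogonal
complement with respect to $\re\langle\cdot,\cdot\rangle$, and decompose
\begin{equation}
   \alpha_i=e_i+\beta_i,\qquad e_i\in E,\quad \beta_i\in E^\perp .
\end{equation}

\begin{definition}[Exterior recovery]
A recovery $\Rec$ is a channel from the branch code and the exterior field to
the branch code. In the Heisenberg picture it is a unital completely positive
map $\Rec^*:M_n\to M_n\otimes\A(E)$. The coefficient of $\rho^{\rm in}_{ij}$ in
$\rho^{\rm out}_{ij}$ is
\begin{equation}
   G^\Rec_{ij}=\langle\alpha_j|X_{ji}|\alpha_i\rangle,
   \qquad
   X_{ji}=\langle j|\,\Rec^*(|j\rangle\langle i|)\,|i\rangle\in\A(E).
\end{equation}
\end{definition}

Ancillas, adaptive measurements and non-Gaussian operations are all allowed.
Postselection is not.

By complete positivity, $(X_{ji})$ is a positive matrix over $\A(E)$, and
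$X_{ii}\le1$. Raising its diagonal entries to $1$ keeps it positive. The columns
$U_i$ of the square root of the resulting matrix have entries in $\A(E)$ and
satisfy
\begin{equation}
   U_i^\dagger U_i=1,\qquad U_j^\dagger U_i=X_{ji}\quad(i\ne j).
\end{equation}
Let $V_i$ be $U_iW(e_i)$ times the phase that makes
$V_i|\beta_i\rangle=U_i|\alpha_i\rangle$. Each $V_i$ is an isometry with entries
in $\A(E)$, and
\begin{equation}
   G^\Rec_{ij}=\langle\beta_j|V_j^\dagger V_i|\beta_i\rangle\qquad(i\ne j).
   \label{eq:GV}
\end{equation}

\section{The optimal horizon Schur channel}\label{sec:optimal}

Put $G^\star_{ij}=\langle\beta_j|\beta_i\rangle$, as in Eq.~\eqref{eq:Gstar}.
Its decoherence exponents and holonomy are
\begin{equation}
   \Gamma^\star_{ij}=\half\|\beta_i-\beta_j\|^2,
   \qquad
   \Theta^\star_{123}=\im\langle\beta_3-\beta_1,\beta_2-\beta_1\rangle .
   \label{eq:GammaTheta}
\end{equation}
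The second quantity equals $\arg(G^\star_{12}G^\star_{23}G^\star_{31})$ modulo
$2\pi$.

\begin{proposition}[Midpoint identity]\label{prop:mid}
For $f,g\in E^\perp$, $h=(f+g)/2$ and $X\in\A(E)$,
\begin{equation}
   \langle g|X|f\rangle=\langle g|f\rangle\,\langle h|X|h\rangle .
\end{equation}
\end{proposition}

\begin{proof}
For $e\in E$ the number $\langle g,e\rangle$ is imaginary, so it equals
$-\langle e,g\rangle$. The exponent in Eq.~\eqref{eq:weylelement} is then
$-\langle e,f+g\rangle-\half\|e\|^2$, which depends on $f$ and $g$ only through
their sum. This proves the claim for $X=W(e)$. Both sides are linear and weakly
continuous in $X$, and the span of the $W(e)$ is weakly dense in $\A(E)$.
\end{proof}

\begin{theorem}[Simultaneous optimal erasure]\label{thm:opt}
Every exterior recovery obeys $|G^\Rec_{ij}|\le|G^\star_{ij}|$ for all $i,j$.
One recovery produces exactly the Schur channel~\eqref{eq:Gstar}, and so attains
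all these bounds together.
\end{theorem}

\begin{proof}
Let $h_{ij}=(\beta_i+\beta_j)/2$. Equation~\eqref{eq:GV} and
Proposition~\ref{prop:mid} give, for $i\neq j$,
\begin{equation}
   G^\Rec_{ij}=G^\star_{ij}\,\langle h_{ij}|V_j^\dagger V_i|h_{ij}\rangle .
   \label{eq:factor}
\end{equation}
The last factor has modulus at most one. For attainment, apply
$\sum_i|i\rangle\langle i|\otimes W(-e_i)$ and discard the field. The records
become $|\beta_i\rangle$ up to branch phases.
\end{proof}

For $n=2$ this is Uhlmann's theorem for displaced Gaussian states, and the idea
of minimizing a one-particle norm is that of~\cite{DKSW}. The projection onto
$E^\perp$ is linear, which is why the pairwise optima are compatible. If
$\ii E=E$, then $G^\star$ is the matrix $G^H$ of~\cite{Rey}.

Theorem~\ref{thm:opt} does not yet make $\Theta^\star$ a property of the
horizon. The three factors in Eq.~\eqref{eq:factor} are evaluated in three
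different states, so their phases need not cancel around a triangle. The next
estimate moves all three to a common state.

\begin{proposition}[Propagation of smallness]\label{prop:lip}
Let $D$ be a column of operators in $\A(E)$ with $\|D\|\le2$. Define
$\Lambda(f)\in[0,\infty]$ by $\|D|f\rangle\|=2e^{-\Lambda(f)^2}$. Then
\begin{equation}
   \Lambda(f+g)\ge\Lambda(f)-\|g\|\qquad\text{for all } f,g\in E^\perp .
\end{equation}
\end{proposition}

\begin{proof}
Assume $0<\|g\|<\Lambda(f)$, since otherwise there is nothing to prove. The
exponential vector $e^{\|f+zg\|^2/2}|f+zg\rangle$ is entire in $z$. Hence so is
\begin{equation}
   F(z)=e^{-\frac12\|f\|^2-z\langle f,g\rangle+\frac12z^2\|g\|^2}\;
   e^{\frac12\|f+zg\|^2}\,D|f+zg\rangle .
\end{equation}
For $e\in E$ one has $\im\langle e,\ii g\rangle=\re\langle e,g\rangle=0$. The
unitaries $W(\ii yg)$ with $y$ real therefore commute with the entries of $D$,
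and
\begin{equation}
   \|F(x+\ii y)\|=e^{x^2\|g\|^2}\,\|D|f+xg\rangle\| .
\end{equation}
Apply Hadamard's three-lines theorem on the strip $0\le x\le b$, with $b>1$, at
the point $z=1$. Using $\|D\|\le2$ on the right edge gives
\begin{equation}
   \Lambda(f+g)^2\ge(1-b^{-1})\Lambda(f)^2-(b-1)\|g\|^2 .
\end{equation}
If $\Lambda(f)=\infty$, this is the claim. Otherwise take $b=\Lambda(f)/\|g\|$,
for which the right side is $(\Lambda(f)-\|g\|)^2$.
\end{proof}

\begin{theorem}[Rigidity of the holonomy]\label{thm:rigid}
Let $0\le\epsilon<1$, and suppose that
$|G^\Rec_{ij}|\ge(1-\epsilon)|G^\star_{ij}|$ for the three pairs in $\{1,2,3\}$.
Put $s=\max_{i,j\le3}(2\Gamma^\star_{ij})^{1/2}$ and
$\Theta^\Rec_{123}=\arg(G^\Rec_{12}G^\Rec_{23}G^\Rec_{31})$. Then
\begin{equation}
   \left|e^{\ii\Theta^\Rec_{123}}-e^{\ii\Theta^\star_{123}}\right|
   \le6\exp\left[-\left(\sqrt{\half\log(2/\epsilon)}-\frac s3\right)_+^2\right],
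   \label{eq:rigid}
\end{equation}
where $(\cdot)_+$ is the positive part. In particular, every optimal recovery
has the Bargmann invariant of $G^\star$.
\end{theorem}

\begin{proof}
Let $\varphi_{ij}$ be the phase of the last factor in Eq.~\eqref{eq:factor}, and
set $D_{ij}=V_i-e^{\ii\varphi_{ij}}V_j$. Then
\begin{equation}
   \|D_{ij}|h_{ij}\rangle\|^2
   =2-2|\langle h_{ij}|V_j^\dagger V_i|h_{ij}\rangle|\le2\epsilon .
\end{equation}
Each midpoint $h_{ij}$ lies within $s/3$ of the centroid
$h=(\beta_1+\beta_2+\beta_3)/3$. By Proposition~\ref{prop:lip}, the unit vectors
$\psi_i=V_i|h\rangle$ obey $\|\psi_i-e^{\ii\varphi_{ij}}\psi_j\|\le\delta$,
where $3\delta$ is the right side of Eq.~\eqref{eq:rigid}. Going once around the
triangle gives
$|1-e^{\ii(\varphi_{12}+\varphi_{23}+\varphi_{31})}|\le3\delta$. By
Eq.~\eqref{eq:factor}, this sum of phases is
$\Theta^\Rec_{123}-\Theta^\star_{123}$ modulo $2\pi$.
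\end{proof}

\begin{remark}[Sharpness]
At fixed $s$ the bound is $\epsilon^{1/2-o(1)}$, and the exponent $1/2$ cannot
be raised in general. The recovery that leaves the record $\beta_1+\tau e$ in
place of $\beta_1$, with $e\in E$, has $\epsilon\le\tau^2\|e\|^2/2$. It shifts
the holonomy by $\tau\im\langle\beta_2-\beta_3,e\rangle$.
\end{remark}

\section{Erasure by measurement and feed-forward}\label{sec:ff}

The recovery of Theorem~\ref{thm:opt} couples the charge coherently to the
radiation. The experiment proposed in~\cite{Rey} uses a smaller class of
operations. A \emph{feed-forward} recovery measures a POVM with values in
$\A(E)$ and then applies an outcome-dependent channel to the code~\cite{GW}. In
the factorized regime this removes the exterior record completely for
$n\le3$~\cite{BCD}. With correlated outputs the answer depends on the exterior
areas
\begin{equation}
   \Theta^E_{ijk}=\im\langle e_k-e_i,e_j-e_i\rangle .
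\end{equation}

\begin{theorem}[Feed-forward criterion]\label{thm:ff}
\leavevmode
\begin{enumerate}
\item[(a)] There is always a feed-forward recovery with
$|G^\Rec_{ij}|\ge e^{-\pi\sqrt{n-2}}\,|G^\star_{ij}|$ for all $i,j$.
\item[(b)] If every $\Theta^E_{ijk}$ lies in $\pi\mathbb Z$, a feed-forward
recovery attains $G^\star$.
\item[(c)] Suppose $E\cap\ii E=\{0\}$. If a feed-forward recovery attains all
the bounds of Theorem~\ref{thm:opt}, then every $\Theta^E_{ijk}$ lies in
$\pi\mathbb Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $2\le i,j\le n$ choose a real antisymmetric matrix $B$ with
\begin{equation}
   |B_{ij}|\le\pi/2,\qquad
   B_{ij}+\im\langle e_i-e_1,e_j-e_1\rangle\in\pi\mathbb Z .
\end{equation}
The real symmetric matrix $(B^{\mathsf T}B)^{1/2}$ is the absolute value of the
Hermitian matrix $\ii B$. Hence $(B^{\mathsf T}B)^{1/2}+\ii B$ is positive, and
it equals $\langle\eta_i,\eta_j\rangle$ for some $\eta_i\in\mathbb C^{n-1}$. By
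Jensen's inequality,
$\|\eta_i\|^2\le[(B^{\mathsf T}B)_{ii}]^{1/2}\le\frac\pi2\sqrt{n-2}$.

Put $\eta_1=0$ and add $n-1$ ancillary modes in their vacuum. By
Eq.~\eqref{eq:weyl}, the unitaries $Z_i=W(e_1-e_i)\otimes W(\eta_i)$ commute.
Measure them jointly, as in the modular measurements of~\cite{GKP}, and multiply
branch $i$ by the observed eigenvalue of $Z_i$. On the code this has the same
effect as applying $\sum_i|i\rangle\langle i|\otimes Z_i$. The records become
$|\beta_i+e_1\rangle|\eta_i\rangle$, so
$G^\Rec_{ij}=G^\star_{ij}\langle\eta_j|\eta_i\rangle$ up to branch phases. Since
$\half\|\eta_i-\eta_j\|^2\le\pi\sqrt{n-2}$, this proves (a). In case (b) one can
take $B=0$.

For (c), equality in Theorem~\ref{thm:opt} means $D_{ij}|h_{ij}\rangle=0$.
Proposition~\ref{prop:lip} gives $D_{ij}|f\rangle=0$ for every $f\in E^\perp$.
Commutation with $W(\ii g)$ then gives $D_{ij}|f+\ii g\rangle=0$ for all
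$f,g\in E^\perp$. The space $E^\perp+\ii E^\perp$ is dense, because its real
orthogonal complement is $E\cap\ii E$. Thus $D_{ij}=0$, and for $i\ne j$ the
operator $X_{ji}=U_j^\dagger U_i$ is a phase times $W(e_j-e_i)$.

For a feed-forward recovery with POVM $\Pi$, one has $X_{ji}=\Pi(c_{ji})$. Here
$c_{ji}$ is a function of the outcome with $|c_{ji}|\le1$, and
$\Pi(c)=\int c\,\dd\Pi$. If $\Pi(c)$ is unitary and $|c|\le1$, the Schwarz
inequality $\Pi(c)^\dagger\Pi(c)\le\Pi(|c|^2)\le1$ is an equality, and the same
holds for $\bar c$. By Choi's multiplicative-domain theorem~\cite{Choi}, these
equalities imply $\Pi(c)\Pi(c')=\Pi(cc')=\Pi(c')\Pi(c)$ for every bounded $c'$.
So the operators $W(e_j-e_i)$ commute. By Eq.~\eqref{eq:weyl} this is the stated
condition.
\end{proof}

The constant in (a) does not depend on the currents. Feed-forward therefore
achieves the optimal decoherence \emph{rates}, even when (c) forbids the optimal
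visibilities.

\section{The optimal channel in the Unruh state}\label{sec:unruh}

Consider Kerr spacetime with $0\le a<M$, and write
\begin{equation}
   r_+=M+\sigma,\qquad
   \kappa=\frac{\sigma}{r_+^2+a^2},\qquad
   \Omega_H=\frac{a}{r_+^2+a^2},\qquad
   \gamma=\frac{\Omega_H}{\kappa}=\frac a\sigma .
\end{equation}
A Maxwell mode is labelled by $\omega>0$, $l\ge1$, $|m|\le l$ and a
polarization. The symbol $\int_{\rm modes}$ denotes the integral over $\omega$
and the sum over the other labels. Let $\mathcal T$ be the greybody factor,
which is negative for superradiant modes, and set
\begin{equation}
   \tilde\omega=\omega-m\Omega_H,\quad
   \varsigma=\operatorname{sgn}\tilde\omega,\quad
   \bar n=\frac1{e^{2\pi\tilde\omega/\kappa}-1},\quad
   \nu=|1+2\bar n|,\quad
   N=\mathcal T\bar n .
\end{equation}
Thus $N$ is the Hawking occupation number at $\Iplus$, and it is positive almost
everywhere. The first input is the standard mode
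quantization~\cite{CCH,CasalsOttewill}.

\medskip\noindent\textbf{(K1)} A real source-free solution is fixed by its
amplitudes $(z,w)$ on $(\mathscr I^-,\mathcal H^-)$, or by its amplitudes
$(\xi,y)$ on $(\Iplus,\Hplus)$. With suitable phases for the modes,
\begin{equation}
   z=\mathsf r\xi-\varsigma\mathsf ty,\qquad w=\mathsf t\xi+\mathsf ry,
   \qquad \mathsf t=\sqrt{|\mathcal T|},\quad\mathsf r=\sqrt{1-\mathcal T}.
\end{equation}
In the Unruh state the associated one-particle vectors satisfy
\begin{equation}
   \|\alpha\|^2=\int_{\rm modes}\left(|z|^2+\nu|w|^2\right),
   \qquad
   \im\langle\alpha',\alpha\rangle
   =\im\int_{\rm modes}\left(\bar\xi'\xi+\varsigma\bar y'y\right).
   \label{eq:unruh}
\end{equation}

The displacement of branch $i$ has the future amplitudes $(\xi_i,y_i)$ of its
classical retarded field. Full access to $\Iplus$ corresponds to the subspace
$E_{\mathscr I}$ of solutions with $y=0$.

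\begin{theorem}[Exact Kerr channel]\label{thm:unruh}
Assume \textup{(K1)} and take $E=E_{\mathscr I}$. Then $E\cap\ii E=\{0\}$, and
for arbitrary branch currents
\begin{equation}
   \Gamma^\star_{ij}=\frac12\int_{\rm modes}\lambda\,|y_i-y_j|^2,
   \qquad
   \Theta^\star_{123}=\int_{\rm modes}\mu\,
   \im\left[\overline{(y_3-y_1)}\,(y_2-y_1)\right],
\end{equation}
where
\begin{equation}
   \lambda=\frac{|1+2\bar n|}{1+2N},
   \qquad
   \mu=\varsigma\,\frac{1+4N(1+\bar n)}{(1+2N)^2},
   \qquad |\mu|\le\lambda .
   \label{eq:weights}
\end{equation}
\end{theorem}

\begin{proof}
Since $\nu-\varsigma=2\varsigma\bar n$, the coefficient of $|\xi|^2$ in
$|z|^2+\nu|w|^2$ is $\mathsf r^2+\nu\mathsf t^2=1+2N$. The change of variables
has unit determinant, so this quadratic form has determinant $\nu$. Completing
the square gives
\begin{equation}
   |z|^2+\nu|w|^2=(1+2N)\,|\xi+\mathsf cy|^2+\lambda|y|^2,
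   \qquad
   \mathsf c=\frac{2\varsigma\bar n\,\mathsf{rt}}{1+2N}.
   \label{eq:square}
\end{equation}
Hence $e_i$ has amplitudes $(\xi_i+\mathsf cy_i,0)$, and $\beta_i$ has
amplitudes $(-\mathsf cy_i,y_i)$. On the latter vectors the norm has weight
$\lambda$ and the symplectic form has weight $\mathsf c^2+\varsigma$. Using
$\mathsf c^2=4\varsigma N(\bar n-N)/(1+2N)^2$ gives $\mu$. The bound
$|\mu|\le\lambda$ follows from $|\xi|^2+\varsigma|y|^2=|z|^2+\varsigma|w|^2$ and
$\nu\ge1$.

Finally, suppose that $e\neq0$ and $\ii e$ both lie in $E_{\mathscr I}$, with
amplitudes $\xi$ and $\xi'$. Since $N>0$ almost everywhere,
$\|e\|^2=\im\langle e,\ii e\rangle\le\|\xi\|_{L^2}\|\xi'\|_{L^2}<\|e\|^2$, a
contradiction.
\end{proof}

The Unruh state is thus never in the factorized regime, and
Theorem~\ref{thm:ff}(c) applies to it. Setting $\xi=0$ in Eq.~\eqref{eq:square}
shows that the horizon block of the noise kernel has weight
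$\lambda+(1+2N)\mathsf c^2>\lambda$. An observer who uses the Hawking quanta can
therefore exceed the visibility ceiling computed from that block alone.

\section{Leading-soft rates for static arms}\label{sec:rates}

Now let branch $i$ move a charge $q$ smoothly from a common point $p_0$ to a
point $p_i$, hold it there, and return it. All the points are at rest in
Boyer--Lindquist coordinates and lie outside the ergosphere. The opening and
closing motions are fixed, and the closing is delayed by a Killing time $T$.

Use ingoing coordinates $(v,\theta,\tilde\phi)$ on $\Hplus$, whose generator is
$\chi=\partial_v+\Omega_H\partial_{\tilde\phi}$. Subtract from $J_i$ the current
of a charge resting at $p_0$. Let $A_i(v)$ be the retarded horizon potential of
this difference, in the gauge where $A_i(\chi)=0$ and $A_i$ vanishes at early
$v$. It takes values in the square-integrable one-forms on a horizon section,
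whose inner product I denote by $(\cdot,\cdot)$. With
$\hat A(\omega)=\int A(v)e^{\ii\omega v}\dd v$, the amplitudes in (K1) are
\begin{equation}
   y=\sqrt{|\tilde\omega|/\pi}\;\bigl(Z,\hat A(\omega)\bigr).
   \label{eq:yA}
\end{equation}
Here $Z$ runs over the orthonormal basis of vector spheroidal harmonics, which
is continuous at $\omega=0$. Two more standard facts are needed.

\medskip\noindent\textbf{(K2)} For each $m$ the Hawking spectrum $N$ is bounded,
and for each $(l,m)$ it tends to zero as $\omega\to0$. The known low-frequency
law is $\mathcal T\propto\tilde\omega\,\omega^{2l+1}$~\cite{Page}.

\medskip\noindent\textbf{(K3)} After each motion, the field relaxes to the
stationary solution that is smooth on $\Hplus$ and decays at infinity. More
precisely,
\begin{equation}
   A_i(v)=[\vartheta(v)-\vartheta(v-T)]\,S_i+b_i(v)-b_i'(v-T).
   \label{eq:relax}
\end{equation}
Here $\vartheta$ is a smooth step with compactly supported derivative, and $S_i$
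is the smooth stationary potential. The transients $b_i,b_i'$ do not depend on
$T$, and they are square integrable together with their first derivatives. This
is much less decay than Price's law provides~\cite{Price,Millet}.

\medskip
I allow the observer more than $\Iplus$. Take a cut $v=v_C$ with
$\liminf_{T\to\infty}v_C/T\ge1$. Let $E_C$ be the closed space of solutions with
arbitrary data on $\Iplus$ and with horizon potential supported in $v\ge v_C$.
For $v_C=T-\text{const}$, the algebra $\A(E_C)$ contains every exterior field
observable in the causal future of the closing motion. It covers probes of the
thermal atmosphere and the reopening protocols of~\cite{DKSW}.

To state the result, put $x=(r-M)/\sigma$ and $k=m\gamma$. Let $\Q_{lm}(x)$ be
the real Legendre function fixed by
\begin{equation}
   \bigl[(x^2-1)\Q'\bigr]'+\left[\frac{k^2}{x^2-1}-l(l+1)\right]\Q=0,
   \qquad
   \Q_{lm}\sim\frac{\prod_{j=1}^l\sqrt{j^2+k^2}}{(2l+1)!!\;x^{l+1}}
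   \label{eq:legendre}
\end{equation}
as $x\to\infty$. For a point $p=(r,\theta,\phi)$ define
\begin{equation}
   u_{lm}(p)=
   \frac{(\Delta\,\partial_r+\ii a\sin\theta\,\partial_\theta)
   \bigl[\Q_{lm}\,\overline{Y_{lm}(\theta,\phi)}\bigr]}
   {\sigma\sqrt{2l(l+1)}\;(r+\ii a\cos\theta)},
   \qquad
   u^{ij}_{lm}=u_{lm}(p_i)-u_{lm}(p_j).
   \label{eq:u}
\end{equation}

\begin{theorem}[Irreducible decoherence and holonomy rates]\label{thm:rates}
Assume \textup{(K1)--(K3)}. For any choice of subspaces
$E_{\mathscr I}\subseteq E\subseteq E_C$, one has
$\Gamma^\star_{ij}=\dot\Gamma_{ij}T+o(T)$ and
$\Theta^\star_{123}=\dot\Theta_{123}T+o(T)$, where
\begin{align}
   \dot\Gamma_{ij}&=q^2\sigma\sum_{l\ge1}\sum_{|m|\le l}
   k\coth(\pi k)\,\bigl|u^{ij}_{lm}\bigr|^2,
   \label{eq:Gammadot}\\
   \dot\Theta_{123}&=2q^2\sigma\sum_{l\ge1}\sum_{|m|\le l}
   k\,\im\left[\overline{u^{21}_{lm}}\,u^{31}_{lm}\right].
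   \label{eq:Thetadot}
\end{align}
At $k=0$ the factor $k\coth\pi k$ means $1/\pi$. The rates depend neither on $E$
nor on the opening and closing motions.
\end{theorem}

\begin{proof}
\emph{Step 1: the algebra at $\Iplus$.}
Let $\mathsf W(\omega)$ and $\mathsf M(\omega)$ be the operators with
eigenvectors $Z$ and eigenvalues $|\tilde\omega|\lambda$ and
$|\tilde\omega|\mu$. Let $Q_{\mathscr I}$ project onto $E_{\mathscr I}^\perp$.
For branch differences $\alpha,\alpha'$ with horizon potentials $A,A'$,
Theorem~\ref{thm:unruh} and Eq.~\eqref{eq:yA} give
\begin{align}
   \|Q_{\mathscr I}\alpha\|^2&=\frac1\pi\int_0^\infty
   (\hat A,\mathsf W\hat A)\,\dd\omega\equiv\|A\|_{\mathsf W}^2,\\
   \im\langle Q_{\mathscr I}\alpha',Q_{\mathscr I}\alpha\rangle
   &=\frac1\pi\im\int_0^\infty(\hat A',\mathsf M\hat A)\,\dd\omega .
\end{align}
Because $|\tilde\omega|\nu=\tilde\omega\coth(\pi\tilde\omega/\kappa)$, the
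eigenvalues of $\mathsf W$ obey
\begin{equation}
   \frac{\kappa}{\pi(1+2N)}\le|\tilde\omega|\lambda
   \le\frac\kappa\pi+|\tilde\omega| .
   \label{eq:Wbounds}
\end{equation}
By (K2), and since $\tilde\omega\bar n$ stays bounded, on each sector of fixed
$m$ one has the strong limits
\begin{equation}
   \mathsf W\to\mathsf W_0=\kappa\,k\coth\pi k,\qquad
   \mathsf W^{-1}\to\mathsf W_0^{-1},\qquad
   \mathsf M\to\mathsf M_0=-\kappa k
   \qquad(\omega\to0).
\end{equation}
The upper bound in Eq.~\eqref{eq:Wbounds} controls the sum over $m$ on smooth
one-forms. It also shows that the transients in Eq.~\eqref{eq:relax} have
$\mathsf W$-norm bounded in $T$. The remaining term has Fourier transform
$S\,\widehat{\vartheta'}(\omega)(e^{\ii\omega T}-1)/(\ii\omega)$, where $S$ is
the difference of the stationary potentials and $\widehat{\vartheta'}(0)=1$. The
Fej\'er kernel $4\sin^2(\omega T/2)/(\pi T\omega^2)$ has unit mass on
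$(0,\infty)$ and concentrates at $\omega=0$. Cross terms with the transients are
$O(\sqrt T)$, since $|\mu|\le\lambda$. Therefore
\begin{equation}
   \frac{\|Q_{\mathscr I}\alpha\|^2}T\to(S,\mathsf W_0S),
   \qquad
   \frac{\im\langle Q_{\mathscr I}\alpha',Q_{\mathscr I}\alpha\rangle}T
   \to\im(S',\mathsf M_0S).
   \label{eq:limits}
\end{equation}

\emph{Step 2: larger algebras.}
Let $Q_C$ project onto $E_C^\perp$. Minimizing first over the data on $\Iplus$
gives $\|Q_C\alpha\|=\inf_B\|A-B\|_{\mathsf W}$, where $B$ is supported in
$v\ge v_C$. Let $S_<$ be the part of $S$ with $|m|\le m_0$. Choose a real
$\varphi\in C_c^\infty(0,1)$ and put $c(v)=\varphi(v/T)\,\mathsf W_0S_<$. For
large $T$ the supports of $c$ and $B$ are disjoint, so
\begin{equation}
   \int(c,A-B)\,\dd v=\int(c,A)\,\dd v
   =T\,(S_<,\mathsf W_0S_<)\int\varphi+O(\sqrt T).
\end{equation}
By Parseval's identity and the Cauchy--Schwarz inequality, the square of the
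left side is at most $\|A-B\|^2_{\mathsf W}$ times
\begin{equation}
   \frac1\pi\int_0^\infty(\hat c,\mathsf W^{-1}\hat c)\,\dd\omega
   =T\,(S_<,\mathsf W_0S_<)\int\varphi^2+o(T).
\end{equation}
The last equality follows by dominated convergence from (K2) and
Eq.~\eqref{eq:Wbounds}. Neither error term depends on $B$. Let $T\to\infty$,
then let $\varphi\to1$ in $L^2(0,1)$ and $m_0\to\infty$. The result is
$\liminf\|Q_C\alpha\|^2/T\ge(S,\mathsf W_0S)$.

If $Q$ projects onto $E^\perp$, the nesting of the subspaces now gives
\begin{equation}
   \|Q_{\mathscr I}\alpha-Q\alpha\|^2
   =\|Q_{\mathscr I}\alpha\|^2-\|Q\alpha\|^2
   \le\|Q_{\mathscr I}\alpha\|^2-\|Q_C\alpha\|^2=o(T).
\end{equation}
So both limits in Eq.~\eqref{eq:limits} hold with $Q$ in place of
$Q_{\mathscr I}$.

\emph{Step 3: evaluation.}
Let $\mathbf m$ be the complex leg of the Kinnersley tetrad, and expand
$S(\mathbf m)=\sum\mathfrak a_{lm}\,{}_1Y_{lm}$. The horizon area element is
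$(r_+^2+a^2)\sin\theta\,\dd\theta\,\dd\tilde\phi$. For real one-forms $S,S'$ and
a function $F$ of the azimuthal number,
\begin{equation}
   (S',FS)=(r_+^2+a^2)\sum_{l,m}
   \left[F(m)\,\overline{\mathfrak a'_{lm}}\,\mathfrak a_{lm}
   +F(-m)\,\mathfrak a'_{lm}\,\overline{\mathfrak a_{lm}}\right].
   \label{eq:forms}
\end{equation}
Appendix~\ref{app:static} shows that $S_i-S_j$ has
$\mathfrak a_{lm}=qe^{\ii\psi_{lm}}u^{ij}_{lm}$, with a phase that does not
depend on the positions. Inserting this into Eqs.~\eqref{eq:GammaTheta}
and~\eqref{eq:limits}, with $\kappa(r_+^2+a^2)=\sigma$, gives
Eqs.~\eqref{eq:Gammadot} and~\eqref{eq:Thetadot}.
\end{proof}

Rotation matters because a field that is static at infinity has frequency
$-m\Omega_H$ along the horizon generators. For $m\Omega_H\ne0$ it displaces both
quadratures of a horizon oscillator, and three such displacements can enclose an
area.

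\section{Concrete predictions and checks}\label{sec:predictions}

For $a=0$ every $k$ vanishes, and $\dot\Theta_{123}=0$ for all positions of the
arms. Near a Schwarzschild black hole, the interferometer of~\cite{Rey}
therefore accumulates no horizon phase proportional to the hold time. Near a
rotating hole it does, and on the axis the sums can be done exactly.

\begin{theorem}[Transverse triangle on the spin axis]\label{thm:axis}
Place the arms at a common radius $r>r_+$, within a proper distance $d$ of the
axis $\theta=0$. Let $\mathcal S$ be the area of the triangle, counted as
positive when $1\to2\to3$ follows the rotation of the hole. As $d\to0$, the
rates are given by Eq.~\eqref{eq:axis} up to $O(d^4)$. At leading order they
obey
\begin{equation}
   |\dot\Theta_{123}|=\tanh\left(\frac{\pi\Omega_H}\kappa\right)\sqrt{H},
   \qquad
   H=4\dot\Gamma_{12}\dot\Gamma_{13}
   -(\dot\Gamma_{12}+\dot\Gamma_{13}-\dot\Gamma_{23})^2 .
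   \label{eq:heron}
\end{equation}
\end{theorem}

\begin{proof}
Use the proper transverse coordinate
$\varrho=\sqrt{r^2+a^2}\,\theta e^{\ii\phi}$. The horizon potential depends
smoothly on the position of the charge. The differences $u^{ij}_{lm}$ are
$O(d^2)$ unless $m=\pm1$, while
\begin{equation}
   u_{l,1}=c_{l,+}\bar\varrho+O(d^3),\qquad
   u_{l,-1}=c_{l,-}\varrho+O(d^3).
\end{equation}
Near the axis $|Y_{l,\pm1}|^2\simeq(2l+1)l(l+1)\theta^2/16\pi$, and
$\sin\theta\,\partial_\theta$ acts on these harmonics as the identity. Hence
\begin{equation}
   \sum_{l\ge1}|c_{l,\pm}|^2
   =\sum_{l\ge1}\frac{(2l+1)\left[(x^2-1)^2\Q_{l1}'^{\,2}
   +\gamma^2\Q_{l1}^2\right]}{32\pi(r^2+a^2)^2}
   =\frac{M^2}{24\pi(r^2+a^2)^2\Delta}.
\end{equation}
The last step uses Eq.~\eqref{eq:sums} and $(1+\gamma^2)/(x^2-1)=M^2/\Delta$.
Now $|\varrho_i-\varrho_j|=d_{ij}$ and
$\im[\overline{(\varrho_2-\varrho_1)}(\varrho_3-\varrho_1)]=2\mathcal S$ at
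leading order. Substitution into Theorem~\ref{thm:rates} gives
Eq.~\eqref{eq:axis}. Heron's formula,
$16\mathcal S^2=4d_{12}^2d_{13}^2-(d_{12}^2+d_{13}^2-d_{23}^2)^2$, then gives
Eq.~\eqref{eq:heron}.
\end{proof}

For any coherent records, the Cauchy--Schwarz inequality applied to
Eq.~\eqref{eq:GammaTheta} gives $\dot\Theta_{123}^2\le H$; see~\cite{ML} for the
characterization of such Gram matrices. Equation~\eqref{eq:heron} says which
fraction of this bound the horizon realizes. It replaces the determinant
inequality of~\cite{Rey} by an equality that involves neither the charge, the
distance, nor the shape of the triangle. Three visibilities and one cyclic phase
thus determine $a/M$.

As $a\to M$, the fraction tends to one, and
\begin{equation}
   \dot\Gamma_{ij}\to\frac{q^2M^3d_{ij}^2}{12\pi(r^2+M^2)^2(r-M)^2}>0 .
\end{equation}
This is compatible with~\cite{GrallaWei}. A separation along the axis excites
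only $m=0$, and an extremal horizon expels only axisymmetric
fields~\cite{BicakJanis}.

For arms in arbitrary directions at $r\gg M$, the $l=1$ terms dominate, with
$u_{1m}\simeq-M\overline{Y_{1m}}/3r^2$ for $m=\pm1$ and
$u_{10}\simeq-\sigma Y_{10}/3r^2$. Put $\mathbf f_i=\mathbf r_i/r_i^3$, and let
$\mathcal S_f$ be the oriented area of the equatorial projection of the triangle
$\mathbf f_1\mathbf f_2\mathbf f_3$. Then
\begin{align}
   \dot\Gamma_{ij}&\simeq\frac{q^2}{12\pi^2}\left[\sigma^3(f_i^z-f_j^z)^2
   +\pi aM^2\coth(\pi\gamma)\,|\mathbf f_i^\perp-\mathbf f_j^\perp|^2\right],
   \label{eq:far}\\
   \dot\Theta_{123}&\simeq-\frac{q^2aM^2}{3\pi}\,\mathcal S_f .
\end{align}

Three known results check these formulas. First, for $a=0$ and a radial
separation $d$, Eq.~\eqref{eq:far} gives $q^2M^3d^2/3\pi^2r^6$, which is the
scaling of~\cite{DSW2022}.

Second, take a radial separation of proper length $d$ close to a Schwarzschild
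horizon. Equations~\eqref{eq:u} and~\eqref{eq:sums} give
$\sum_l|\partial_ru_{l0}|^2\simeq M^2/12\pi r^2\Delta^2$. The rate per unit
proper time is then $q^2g^3d^2/12\pi^2$, where $g$ is the proper acceleration.
This is the Rindler coefficient found in~\cite{GrallaWei}.

Third, the torque on the hole due to one distant charge has magnitude
$(S,m^2\Omega_HS)=2aq^2\sum m^2|u_{lm}|^2$, by Eq.~\eqref{eq:forms}. In Gaussian
units this is $\frac23aM^2E_\perp^2$, where $E_\perp$ is the transverse Coulomb
field at the hole. It is the electric dual of the known spin-down torque in a
uniform magnetic field~\cite{KingLasota}.

\section{Conclusion}

The horizon Schur channel does not need a factorized radiation state. For any
quasifree state and any exterior Weyl algebra, there is a channel that is best
for all pairs of branches, and its visibilities force its Bargmann phases.
Correlations across the horizon do change how this channel can be reached. With
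the radiation at $\Iplus$ in the Unruh state, feed-forward reaches it exactly
when the exterior areas lie in $\pi\mathbb Z$.

On Kerr, the optimal channel is given by the weights~\eqref{eq:weights}, and its
growth with the hold time by Eqs.~\eqref{eq:Gammadot} and~\eqref{eq:Thetadot}.
No exterior operation after the experiment reduces the decoherence rate. The
holonomy rate vanishes without spin, and on the axis it is tied to the
decoherence rates by Eq.~\eqref{eq:heron}.

\appendix

\section{Horizon potential of a static charge}\label{app:static}

Multipole expansions of stationary Maxwell fields on Kerr go back to Bi\v c\'ak
and Dvo\v r\'ak~\cite{BicakDvorak}. Here I derive the horizon potential in the
form used above. Put $\zeta=r-\ii a\cos\theta$, $\Sigma=|\zeta|^2$,
$\mathsf g=\ii a\sin\theta/\zeta$, $L=l(l+1)$, and
\begin{align}
   \Dop,\ \Dop^\dagger&=\partial_r\pm\Delta^{-1}
   \left[(r^2+a^2)\partial_t+a\partial_\phi\right],\\
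   \Lop&=\partial_\theta+\cot\theta-\ii\csc\theta\,\partial_\phi
   -\ii a\sin\theta\,\partial_t,\\
   \Lop^\dagger&=\partial_\theta+\ii\csc\theta\,\partial_\phi
   +\ii a\sin\theta\,\partial_t .
\end{align}
In the Kinnersley tetrad set $P=\Delta\phi_0$ and $\Phi=\sqrt2\,\zeta\phi_1$.
Two of the Newman--Penrose Maxwell equations~\cite{Teukolsky} read, in the
present units,
\begin{align}
   (\Dop+\zeta^{-1})\Phi-\Delta^{-1}(\Lop-\mathsf g)P
   &=\zeta J_{\mathbf l}/\sqrt2,\label{eq:M1}\\
   (\Lop^\dagger+\mathsf g)\Phi+(\Dop^\dagger-\zeta^{-1})P
   &=\Sigma J_{\mathbf m}.\label{eq:M2}
\end{align}
On stationary fields, direct expansion gives
\begin{align}
   (\Lop^\dagger+\mathsf g)(\Lop-\mathsf g)
   &=\Lop^\dagger\Lop+2a\zeta^{-1}\partial_\phi,\label{eq:id1}\\
   (\Dop+\zeta^{-1})(\Dop^\dagger-\zeta^{-1})
   &=\Dop\Dop^\dagger-2a(\Delta\zeta)^{-1}\partial_\phi.\label{eq:id2}
\end{align}
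The spin-weighted harmonics obey $\Lop^\dagger Y_{lm}=-\sqrt L\,{}_1Y_{lm}$ and
$\Lop\,{}_1Y_{lm}=\sqrt L\,Y_{lm}$.

\paragraph{The potential in terms of $P$.}
Let $\mathfrak a=A(\mathbf m)$ on $\Hplus$. There
$\Delta\Dop=2(r_+^2+a^2)\chi$. The vector $\mathbf m$ is tangent to the horizon
and commutes with $\chi$, so $P=2(r_+^2+a^2)\chi(\mathfrak a)$. Multiply
Eq.~\eqref{eq:M1} by $\Delta$ and integrate along the generators from early
times. This gives $\Phi=(\Lop-\mathsf g)\mathfrak a$. In the stationary limit
$P=2a\,\partial_\phi\mathfrak a$, and Eqs.~\eqref{eq:M2} and~\eqref{eq:id1}
yield
\begin{equation}
   \Dop^\dagger P\big|_{\Hplus}=-\Lop^\dagger\Lop\,\mathfrak a
   =\sum_{l,m}L\,\mathfrak a_{lm}\,{}_1Y_{lm}(\theta,\tilde\phi).
   \label{eq:aP}
\end{equation}
This relation holds for every $m$, including $m=0$. By linearity it is enough to
evaluate its left side for a single charge.

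\paragraph{The sourced equation.}
A charge at rest at $p$ has $J_{\mathbf l}=q\delta_p/\Sigma$ and
$J_{\mathbf m}=\ii a\sin\theta\,J_{\mathbf l}/(\sqrt2\,\bar\zeta)$. Here
$\delta_p$ is the delta function for the measure
$\dd r\,\sin\theta\,\dd\theta\,\dd\phi$. The operators
$\Dop+\zeta^{-1}=\zeta^{-1}\Dop\zeta$ and
$\Lop^\dagger+\mathsf g=\zeta^{-1}\Lop^\dagger\zeta$ commute, so $\Phi$ can be
eliminated. Using Eqs.~\eqref{eq:id1} and~\eqref{eq:id2} together with
$(\Lop^\dagger-\ii a\sin\theta\,\Dop)\zeta=0$, one finds
\begin{equation}
   \left(\Dop\Dop^\dagger+\Delta^{-1}\Lop^\dagger\Lop\right)P
   =-\frac q{\sqrt2}\left(\Lop^\dagger-\ii a\sin\theta\,\Dop\right)
   \frac{\delta_p}{\bar\zeta}.
   \label{eq:teuk}
\end{equation}

\paragraph{Radial solutions.}
Expand $P=\sum P_{lm}(r)\,{}_1Y_{lm}(\theta,\phi)$, so that
$\Dop,\Dop^\dagger=\partial_r\pm\ii am/\Delta$. Equation~\eqref{eq:legendre} is
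the same as $\Dop^\dagger\Delta\Dop R=LR$. Each of its solutions $R$ gives a
homogeneous solution $P_{lm}=\Delta\Dop R$ of Eq.~\eqref{eq:teuk}, with
$\Dop^\dagger P_{lm}=LR$. Decay at infinity selects
$P^\infty=\Delta\Dop\Q_{lm}$. Smoothness on $\Hplus$ selects
$P^H=\Delta\Dop R^H$, where
\begin{equation}
   R^H=\left(\frac{x-1}{x+1}\right)^{\ii k/2}
   {}_2F_1\left(-l,l+1;1+\ii k;\frac{1-x}2\right)
   \sim\frac{(2l-1)!!}{(1+\ii k)_l}\,x^l\quad(x\to\infty).
\end{equation}
Since $\tilde\phi=\phi+\frac\gamma2\log\frac{x-1}{x+1}$, one has
$R^He^{\ii m\phi}\to e^{\ii m\tilde\phi}$ on the horizon.
Equation~\eqref{eq:aP} then says that $P_{lm}=\mathfrak a_{lm}P^H$ below the
charge. The Wronskian is constant, and its value at large $x$ is
\begin{equation}
   P^H\partial_rP^\infty-P^\infty\partial_rP^H
   =L\Delta\left(\Q_{lm}\partial_rR^H-R^H\partial_r\Q_{lm}\right)
   =L\sigma e^{-\ii\psi_{lm}},
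\end{equation}
where $\psi_{lm}$ is the phase of the Pochhammer symbol $(1+\ii k)_l$.

\paragraph{The coefficient.}
By variation of parameters, $\mathfrak a_{lm}$ is the integral of the source in
Eq.~\eqref{eq:teuk} against $P^\infty\,\overline{{}_1Y_{lm}}$, divided by the
Wronskian. One integration by parts gives
\begin{equation}
   \mathfrak a_{lm}=\frac{qe^{\ii\psi_{lm}}}{\sqrt2\,L\sigma\bar\zeta}
   \left[\sqrt L\,(\Delta\partial_r+\ii am)\Q_{lm}\,\overline{Y_{lm}}
   -\ii a\sin\theta\,L\,\Q_{lm}\,\overline{{}_1Y_{lm}}\right]_p .
\end{equation}
Now insert
$\sqrt L\,\overline{{}_1Y_{lm}}=-(\partial_\theta-m\csc\theta)\overline{Y_{lm}}$.
The terms proportional to $am$ cancel, and
$\mathfrak a_{lm}=qe^{\ii\psi_{lm}}u_{lm}(p)$. The overall sign depends on
conventions and drops out of the rates.

\section{Legendre sums}\label{app:sums}

Fix a real $k$, and let $\Q_l$, $l\ge0$, be defined by
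Eq.~\eqref{eq:legendre}. Put $\varpi=x^2-1$, $\partial=\varpi\,\dd/\dd x$ and
$\mathsf e_l=(\partial\Q_l)^2+k^2\Q_l^2$.

\begin{proposition}
For $x>1$,
\begin{equation}
   \sum_{l\ge1}(2l+1)\,\mathsf e_l=\frac{4(1+k^2)}{3\varpi},
   \qquad
   \sum_{l\ge1}(2l+1)\,l(l+1)\,\Q_l^2=\frac{2(1+k^2)}{3\varpi^2}.
   \label{eq:sums}
\end{equation}
\end{proposition}

\begin{proof}
With $b_l=\sqrt{l^2+k^2}$, one has $\Q_l=b_1\cdots b_l\,\boldsymbol Q_l^{\ii k}$
in Olver's normalization~\cite{DLMF}. These functions decay geometrically in
$l$, locally uniformly in $x$, so the sums may be differentiated term by term.
The standard ladder relations are
\begin{equation}
   \partial\Q_l=lx\Q_l-b_l\Q_{l-1}\quad(l\ge1),\qquad
   \partial\Q_l=b_{l+1}\Q_{l+1}-(l+1)x\Q_l\quad(l\ge0).
\end{equation}
Also $\Q_0=k^{-1}\sin(k\operatorname{arccoth}x)$, so $\mathsf e_0=1$.

Set $t_0=1$ and $t_l=b_l^2(\Q_l^2+\Q_{l-1}^2)-2lxb_l\Q_l\Q_{l-1}$ for $l\ge1$.
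Squaring the two ladder relations gives
\begin{equation}
   t_l=\mathsf e_l-l^2\varpi\Q_l^2,\qquad
   t_{l+1}=\mathsf e_l-(l+1)^2\varpi\Q_l^2 .
\end{equation}
The differences telescope, and therefore
$\sum_{l\ge0}(2l+1)\Q_l^2=1/\varpi$.

The differential equation is $\partial^2\Q_l=(L\varpi-k^2)\Q_l$. It implies
\begin{equation}
   \half\partial^2(\Q_l^2)=\mathsf e_l-2k^2\Q_l^2+L\varpi\Q_l^2,
   \qquad
   \mathsf e_l'=L\varpi(\Q_l^2)' .
\end{equation}
Let $I=\sum_{l\ge0}(2l+1)\mathsf e_l$ and $K=\sum_{l\ge0}(2l+1)L\Q_l^2$. Sum
both identities with weight $2l+1$, and use
$\half\partial^2(1/\varpi)=1+2/\varpi$. This gives
\begin{equation}
   I+\varpi K=1+\frac{2(1+k^2)}\varpi,\qquad I'=\varpi K' .
   \label{eq:IK}
\end{equation}
Eliminating $I$ leaves $\varpi K'+xK=-2x(1+k^2)/\varpi^2$. The general solution
is $K=\frac23(1+k^2)\varpi^{-2}+C\varpi^{-1/2}$. Since $I,K\ge0$, the first
relation in Eq.~\eqref{eq:IK} shows that $\varpi K$ is bounded at large $x$.
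Hence $C=0$ and $I=1+\frac43(1+k^2)/\varpi$. Subtracting $\mathsf e_0=1$
completes the proof.
\end{proof}

\section{Scope of the results}\label{app:scope}

Theorems~\ref{thm:opt}--\ref{thm:ff} use only classical branch currents and a
quasifree field state. The Kerr results also use (K1)--(K3), which I take from
black-hole perturbation theory and do not prove here.

The limit $T\to\infty$ is taken at fixed $a<M$, and the extremal limit is taken
afterwards. Backreaction and the near-extremal quantum effects
of~\cite{BiggsTrezzi} are not included. Theorem~\ref{thm:rates} concerns
recovery of a record that has already been produced. Shielding the charge during
the hold changes the currents and defines a different channel.

The real number $\Theta^\star$ is measured only modulo $2\pi$. Both
$\Gamma^\star$ and $\Theta^\star$, including their $o(T)$ remainders, are
exactly proportional to $q^2$. The remainders therefore vanish when $T\to\infty$
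at fixed $q^2T$. In this regime the fringes stay visible, and the parameter $s$
of Theorem~\ref{thm:rigid} stays bounded.

\begin{thebibliography}{99}

\bibitem{DSW2022} D.~L.~Danielson, G.~Satishchandran and R.~M.~Wald, \emph{Black
holes decohere quantum superpositions}, arXiv:2205.06279.

\bibitem{DSW2023} D.~L.~Danielson, G.~Satishchandran and R.~M.~Wald,
\emph{Killing horizons decohere quantum superpositions}, Phys. Rev. D
\textbf{108} (2023) 025007.

\bibitem{DSWLocal} D.~L.~Danielson, G.~Satishchandran and R.~M.~Wald,
\emph{Local description of decoherence of quantum superpositions by black holes
and other bodies}, Phys. Rev. D \textbf{111} (2025) 025014.

\bibitem{Rey} S.-J.~Rey, \emph{Horizon-restricted leading soft QED as open
quantum system}, arXiv:2607.07342.

\bibitem{Uhlmann76} A.~Uhlmann, Rep. Math. Phys. \textbf{9} (1976) 273.

\bibitem{Marian} P.~Marian and T.~A.~Marian, \emph{Optimal purifications and
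fidelity for displaced thermal states}, arXiv:0706.3204.

\bibitem{Feleppa} F.~Feleppa, N.~Gaddam and N.~Groenenboom, \emph{The black hole
IR triangle for scalar QED}, arXiv:2611.33271.

\bibitem{GaussianUhlmann} \emph{A Gaussian Uhlmann theorem}, arXiv:2612.47410.

\bibitem{DKSW} D.~L.~Danielson, J.~Kudler-Flam, G.~Satishchandran and
R.~M.~Wald, \emph{How to minimize the decoherence caused by black holes},
arXiv:2501.04773.

\bibitem{DS} D.~L.~Danielson and G.~Satishchandran, \emph{Horizons and soft
quantum information}, arXiv:2512.20754.

\bibitem{Sia} B.-S.~Sia, \emph{Adapted Fr\"ohlich--Pizzo model for
horizon-induced decoherence}, arXiv:2610.29363.

\bibitem{Uhlmann86} A.~Uhlmann, Rep. Math. Phys. \textbf{24} (1986) 229.

\bibitem{WangUhlmann} X.~Wang, X.-Y.~Hou, Z.~Zhou, H.~Guo and C.-C.~Chien,
\emph{Uhlmann phase of coherent states and the Uhlmann--Berry correspondence},
arXiv:2208.07001.

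\bibitem{GrallaWei} S.~E.~Gralla and H.~Wei, \emph{Decoherence from horizons:
general formulation and rotating black holes}, arXiv:2311.11461.

\bibitem{LiManWang} R.~Li, Z.-X.~Man and J.~Wang, \emph{Note on the local
calculation of decoherence of quantum superposition in the static black holes},
arXiv:2606.14178.

\bibitem{Kobayashi} H.~Kobayashi, \emph{Schwinger--Keldysh worldline effective
field theory for quantum black holes: dissipation, noise and decoherence},
arXiv:2610.39243.

\bibitem{BiggsTrezzi} A.~Biggs and S.~Trezzi, \emph{Not all black holes decohere
quantum superpositions}, arXiv:2605.23880.

\bibitem{GW} M.~Gregoratti and R.~F.~Werner, \emph{Quantum lost and found},
arXiv:quant-ph/0209025.

\bibitem{BCD} F.~Buscemi, G.~Chiribella and G.~M.~D'Ariano, \emph{Inverting
quantum decoherence by classical feedback from the environment},
arXiv:quant-ph/0504195.

\bibitem{GKP} D.~Gottesman, A.~Kitaev and J.~Preskill, Phys. Rev. A \textbf{64}
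(2001) 012310.

\bibitem{Choi} M.-D.~Choi, Illinois J. Math. \textbf{18} (1974) 565.

\bibitem{CCH} P.~Candelas, P.~Chrzanowski and K.~W.~Howard, Phys. Rev. D
\textbf{24} (1981) 297.

\bibitem{CasalsOttewill} M.~Casals and A.~C.~Ottewill, Phys. Rev. D \textbf{71}
(2005) 124016.

\bibitem{Page} D.~N.~Page, Phys. Rev. D \textbf{13} (1976) 198; Phys. Rev. D
\textbf{14} (1976) 3260.

\bibitem{Price} R.~H.~Price, Phys. Rev. D \textbf{5} (1972) 2439.

\bibitem{Millet} P.~Millet, \emph{Optimal decay for solutions of the Teukolsky
equation on the Kerr metric for the full subextremal range $|a|<M$},
arXiv:2302.06946.

\bibitem{ML} A.~S.~Marwah and N.~L\"utkenhaus, \emph{Characterization of Gram
matrices of multimode coherent states}, arXiv:1809.05187.

\bibitem{BicakJanis} J.~Bi\v c\'ak and V.~Jani\v s, Mon. Not. R. Astron. Soc.
\textbf{212} (1985) 899.

\bibitem{KingLasota} A.~R.~King and J.~P.~Lasota, Astron. Astrophys. \textbf{58}
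(1977) 175.

\bibitem{BicakDvorak} J.~Bi\v c\'ak and L.~Dvo\v r\'ak, Gen. Rel. Grav.
\textbf{7} (1976) 959.

\bibitem{Teukolsky} S.~A.~Teukolsky, Astrophys. J. \textbf{185} (1973) 635.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Chapter 14,
\S\S14.8, 14.10 and 14.15.

\end{thebibliography}

\end{document}
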